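\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[breaklinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf\large A MULTIVARIATE CLT FOR BOUNDED DECOMPOSABLE RANDOM VECTORS WITH OPTIMAL DEPENDENCE ON THE DIMENSION}
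\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error of normal approximation over convex sets for a sum of $n$ bounded $d$-dimensional random vectors that is decomposable in the sense of Barbour, Karo\'nski and Ruci\'nski (1989). In the usual scaling, with summands of length $O(\sqrt{d/n})$, our bound is of the order $dn^{-1/2}$, which is optimal. The theorem of Fang (2016) gives $d^{7/4}n^{-1/2}$ and requires a third level of decomposition, which we do not need for this bound. If the third level is available, with neighborhoods of comparable size, we also obtain a Hilbert--Schmidt bound with an absolute constant. In particular, the factor $d^{1/4}$ in Fang's theorem can then be deleted. As an application, we improve the known bound for monochromatic edge counts in a randomly colored graph.
\end{abstract}

\section{Introduction}

Let $W=\sum_{i=1}^nX_i$ be a sum of centered random vectors in $\R^d$ with $\Cov(W)=I_d$. Let $Z$ be a standard Gaussian vector, and put
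\begin{equation}\label{dc}
d_c(\law(W),\law(Z))=\sup_{A}|\PP(W\in A)-\PP(Z\in A)|,
\end{equation}
where $A$ runs over the convex Borel sets. For independent summands, Bentkus \cite{Be03,Be05} bounded \eqref{dc} by $Cd^{1/4}\sum_i\E|X_i|^3$; see also Rai\v c \cite{Ra19}. Fourth-moment bounds with the same factor $d^{1/4}$ were given in \cite{FK,CYZ}. Recently, Ling \cite{Ling} removed this factor from Bentkus's bound, and Zhilova \cite{Zh} proved the bound $C(\sum_i\E|X_i|^4)^{1/2}$. If $|X_i|\leq\beta$, her theorem gives
\begin{equation}\label{indep}
d_c(\law(W),\law(Z))\leq Cd^{1/2}\beta,
\end{equation}
and she showed that this is optimal. For $\beta\asymp\sqrt{d/n}$, the right order is therefore $dn^{-1/2}$. A third-moment bound gives only $d^{3/2}n^{-1/2}$, even with an absolute constant.

The purpose of this paper is to extend \eqref{indep} to the decomposable sums of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}. The best bound known to us for bounded sums of this kind is that of Fang \cite{Fa16}. He assumed three nested levels of neighborhoods, of sizes at most $n_1,n_2,n_3$, and proved that
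\begin{equation}\label{fang}
d_c(\law(W),\law(Z))\leq Cd^{1/4}n\beta^3n_1(n_2+n_3/d).
\end{equation}
For bounded neighborhoods and $\beta\asymp\sqrt{d/n}$, this is of the order $d^{7/4}n^{-1/2}$. Our theorem implies \eqref{fang} using only the first two levels, and it gives the optimal order $dn^{-1/2}$ when the covariance matrices of the summands do not pile up in any direction (see Remark \ref{typical}). The proofs in \cite{Ling,Zh} split the sum into independent blocks or resample single summands, and neither operation is available for a decomposable sum.

We use Stein's method \cite{St72} in the semigroup form of Barbour \cite{Ba90} and G\"otze \cite{Go91}. The distance \eqref{dc} is bounded in terms of a small multiple of itself, as in Rinott and Rotar \cite{RR96}, Fang and R\"ollin \cite{FR15} and Fang \cite{Fa16}. For further results under local dependence, see \cite{CS04,Ra03,CSZ} for $d=1$ and \cite{CF} for general $d$; for martingales, see \cite{Wu}. Smoothing by different amounts in different directions was used in \cite{Ling,Zh}, and Lemma \ref{shell}(i) below is a case of a lemma of Ling. Three further ingredients lead to our bounds. First, by Ehrhard's inequality, the main error term has a sign, so that it can be cancelled by perturbing the covariance along the Gaussian interpolation. Second, a comparison with supporting half-spaces removes the factor $\log n$ that the third level of neighborhoods was used to avoid. Third, we undo the Gaussian smoothing at a cost close to the Gaussian perimeter, by comparing smoothings at two scales.

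Section 2 contains the main theorem, Section 3 the application, and Section 4 the proof. We write $[n]=\{1,\dots,n\}$ and $X_N=\sum_{i\in N}X_i$. For matrices, $\preceq$ is the positive semidefinite order, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, $\|\cdot\|_{\op}$ is the operator norm, and $\|\cdot\|_p$ is the Schatten $p$-norm. Thus $\|\cdot\|_2$ is the Hilbert--Schmidt norm, which we also use for tensors. The letter $C$ denotes absolute constants whose values may change.

\section{Main results}

Let $W=\sum_{i=1}^nX_i$ with $\E X_i=0$, $\Cov(W)=I_d$ and $|X_i|\leq\beta$. Consider the following conditions, in which $n_2\leq n_3$.
\begin{itemize}
\item[(D1)] For each $i\in[n]$ there is a set $N_i\subset[n]$ with $i\in N_i$ and $|N_i|\leq n_1$ such that $W-X_{N_i}$ is independent of $X_i$.
\item[(D2)] For each $i$ and $j\in N_i$ there is a set $N_{ij}\supset N_i$ with $|N_{ij}|\leq n_2$ such that $W-X_{N_{ij}}$ is independent of $(X_i,X_j)$.
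\item[(D3)] For each $i$, $j\in N_i$ and $k\in N_{ij}$ there is a set $N_{ijk}\supset N_{ij}$ with $|N_{ijk}|\leq n_3$ such that $W-X_{N_{ijk}}$ is independent of $(X_i,X_j,X_k)$.
\end{itemize}
The first two conditions are the decomposition of \cite{BKR}, and all three are the hypotheses of \eqref{fang}. Our bounds are expressed through the matrix
\[
S=\frac12\sum_{i=1}^n\sum_{j\in N_i}\bigl(\Cov(X_i)+\Cov(X_j)\bigr).
\]
By (D1), $\sum_i\sum_{j\in N_i}\E X_iX_j^t=I_d$. Consequently,
\begin{equation}\label{Sbounds}
S\succeq I_d,\qquad d^{1/2}\leq\|S\|_2\leq\tr S\leq nn_1\beta^2 .
\end{equation}

\begin{theorem}\label{main}
Let $W$ be as above. There is an absolute constant $C$ such that the following hold.

{\rm(a)} Under {\rm(D1)} and {\rm(D2)},
\begin{equation}\label{two}
d_c(\law(W),\law(Z))\leq Cn_2\beta\,\min\bigl\{d^{1/2}\|S\|_{\op},\ \log^5(3d)\,\|S\|_2\bigr\}.
\end{equation}

{\rm(b)} Under {\rm(D1)--(D3)} with $n_3\leq d^{1/6}n_2$,
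\begin{equation}\label{three}
d_c(\law(W),\law(Z))\leq Cn_2\beta\,\|S\|_2 .
\end{equation}
For arbitrary $n_3$, the bound \eqref{three} holds with $C$ replaced by $C\log^5(3n_3/n_2)$.
\end{theorem}

\begin{remark}
Put $n_3=\infty$ if (D3) is not assumed. Then Theorem \ref{main} and \eqref{Sbounds} give
\[
d_c(\law(W),\law(Z))\leq C\log^5\bigl(3\min\{d,n_3/n_2\}\bigr)\,n\beta^3n_1n_2 .
\]
This implies \eqref{fang} for all values of the parameters. If $n_3=O(n_2)$, as for the usual neighborhoods in a dependency graph, no factor depending on $d$ remains. The step from $\|S\|_2$ to $\tr S$ can lose a factor $d^{1/2}$, so the theorem is considerably stronger than this consequence.
\end{remark}

\begin{remark}\label{typical}
Suppose that $\sum_i\Cov(X_i)\preceq\lambda I_d$ and that each $j$ lies in at most $n_1$ of the sets $N_i$. Then $S\preceq\lambda n_1I_d$, and (D1) and (D2) alone give
\[
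d_c(\law(W),\law(Z))\leq C\lambda n_1n_2\,d^{1/2}\beta .
\]
For independent summands this is \eqref{indep}. If $\lambda n_1n_2=O(1)$ and $\beta=O(\sqrt{d/n})$, the error tends to zero when $d=o(n^{1/2})$, while \eqref{fang} requires $d=o(n^{2/7})$.
\end{remark}

\begin{remark}
The first bound in \eqref{two} and the bound \eqref{three} are attained, up to an absolute constant, for every dimension and every neighborhood size. By \cite[Theorem 1.4(i)]{Zh}, for each $d$ there are i.i.d.\ centered vectors $Y_l$ with $\Cov(Y_l)=I_d$ and $|Y_l|=d^{1/2}$ such that $W=k^{-1/2}\sum_{l\leq k}Y_l$ satisfies $d_c(\law(W),\law(Z))\geq C^{-1}\min\{1,dk^{-1/2}\}$ for all $k$. Split each $k^{-1/2}Y_l$ into $n_0$ equal summands, and use these groups as neighborhoods. Then $n_1=n_2=n_3=n_0$, $S=I_d$ and $n_2\beta\|S\|_2=dk^{-1/2}$.
\end{remark}

\begin{remark}
Under (D1) and (D2) we actually prove that, for every integer $J\geq1$,
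\begin{equation}\label{general}
d_c(\law(W),\law(Z))\leq Cn_2\beta\bigl\{J\|S\|_2+(J\log(3d))^{5/2}d^{1/(2J)}\|S\|_4\bigr\}.
\end{equation}
Hence the logarithm in \eqref{two} can be dropped when $\|S\|_4\leq d^{-\varepsilon}\|S\|_2$, with a constant depending on $\varepsilon>0$. We do not know whether it can be dropped for every $S$ without the hypothesis of (b). We also do not treat unbounded summands.
\end{remark}

\section{An application}

We return to the coloring problem studied in \cite{RR96} and \cite{Fa16}. Take a simple $m$-regular graph with $n$ vertices and $N=nm/2$ edges. The vertices receive independent colors from $\{1,\dots,d\}$, $d\geq2$, color $i$ having probability $\pi_i>0$. Let the $i$th coordinate of $W$ count the edges whose two endpoints have color $i$. Put $\Sigma=\Cov(W)$ and $L=\{\min_i\pi_i^2(1-\pi_i)\}^{-1/2}$.

\begin{proposition}\label{color}
There is an absolute constant $C$ such that
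\[
d_c\bigl(\law(\Sigma^{-1/2}(W-\E W)),\law(Z)\bigr)\leq Cd^{1/2}m^{3/2}L\,n^{-1/2}.
\]
\end{proposition}

\begin{remark}
The bound in \cite[Proposition 3.1]{Fa16} is $Cd^{7/4}m^{3/2}L^3n^{-1/2}$. For equally likely colors $L\asymp d$, so the power of $d$ drops from $19/4$ to $3/2$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{color}]
Write $W=\sum_eY_e$, where the $i$th coordinate of $Y_e$ indicates that both endpoints of the edge $e$ have color $i$. Let $q=\E Y_e=(\pi_1^2,\dots,\pi_d^2)^t$. Then $\Sigma=N\Sigma_0+2N(m-1)\Sigma_1$, where
\[
\Sigma_0=\Cov(Y_e)=\diag(\pi_i^2)-qq^t,\qquad \Sigma_1=\diag(\pi_i^3)-qq^t .
\]
The matrix $\Sigma_1$ is the covariance matrix of the conditional mean of $Y_e$ given the color of one endpoint, so $\Sigma_1\succeq0$. Therefore
\[
\Sigma\succeq N\Sigma_0\succeq N(\Sigma_0-\Sigma_1)\succeq NL^{-2}I_d .
\]
The summands $X_e=\Sigma^{-1/2}(Y_e-q)$ are thus bounded by $\beta=2LN^{-1/2}$. Let $N_e$ consist of the $2m-1$ edges that meet $e$, and let $N_{ef}=N_e\cup N_f$. Then (D1) and (D2) hold with $n_2=3m$, and
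$S=(2m-1)N\Sigma^{-1/2}\Sigma_0\Sigma^{-1/2}\preceq2mI_d$. Now apply \eqref{two}.
\end{proof}

\section{Proof of main theorem}

Put $\kappa=d_c(\law(W),\law(Z))$ and $\ell=\log(3d)$. Let $\gamma$ be the law of $Z$, let $B$ be the closed unit ball, and let $\phi$ and $\Phi$ be the univariate standard normal density and distribution function. We take $Z$ independent of everything else and define
\[
P_\Sigma h(x)=\E h(x+\Sigma^{1/2}Z),\qquad P_t=P_{tI_d},\qquad A\ominus F=\{x:x+F\subset A\}.
\]
The norm $|\cdot|$ of a multilinear form is its largest absolute value on unit vectors. A convex body is a compact convex set with nonempty interior. By monotone approximation of closures and interiors, the supremum in \eqref{dc} may be restricted to convex bodies.

The Stein operator is $\G f(x)=\Delta f(x)-x\cdot\nabla f(x)$. For $r>0$, we call a measurable field $\env$ of symmetric matrices an \emph{$r$-envelope} of $f$ if
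\[
\pm\partial_c\nabla^2f(x+\theta)\preceq\env(x)\quad\text{and}\quad\pm r\,\partial_c\partial_{c'}\nabla^2f(x+\theta)\preceq\env(x)
\]
for all $x\in\R^d$, $|\theta|\leq r$ and $|c|,|c'|\leq1$. The decomposition of $W$ will be used only to verify the hypothesis of the following proposition.

\begin{proposition}\label{abstract}
Let $W$ be a bounded random vector with $\E|W|^2=d$. Let $M\succeq0$, let $\alpha>0$ satisfy $\alpha\geq\|M\|_4$, and put $r=\alpha d^{-1/4}$. Suppose that
\begin{equation}\label{H}
|\E\G f(W)|\leq\E\langle M,\env(W)\rangle
\end{equation}
for every smooth $f$ with bounded derivatives and every $r$-envelope $\env$ of $f$. Then, for every integer $J\geq1$,
\[
\kappa\leq C\bigl\{J\|M\|_2+(J\ell)^{5/2}d^{1/(2J)}\alpha\bigr\}.
\]
\end{proposition}

We keep these assumptions until the proposition is proved. Choose coordinates in which $M$ is diagonal with nonincreasing entries, and let $\Lambda=\diag(j^{-1/4})_{j\leq d}$. Then
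\begin{equation}\label{Lambda}
M\preceq\alpha\Lambda,\qquad|Mz|\leq\alpha|\Lambda z|,\qquad d^{-1/4}I_d\preceq\Lambda\preceq I_d,\qquad\|\Lambda^2\|_2\leq\ell^{1/2}.
\end{equation}
We first collect some known facts.

\begin{lemma}\label{known}
{\rm(i)} For closed convex $A\subset\R^d$ and $t>0$, $\gamma(A)-\gamma(A\ominus tB)\leq4d^{1/4}t$.

{\rm(ii)} If $A$ is a convex body and $\Sigma\succ0$, then $\psi=\Phi^{-1}(P_\Sigma\one_A)$ is concave and $|\Sigma^{1/2}\nabla\psi|\leq1$.

{\rm(iii)} If $\Sigma\succeq\sigma^2I_d$ and $v=P_\Sigma\one_A$, then $\|\nabla^kv\|_2\leq\sqrt{k!}\,\sigma^{-k}\sqrt{v(1-v)}$ for $k\geq1$.

{\rm(iv)} The total variation distance between $N(0,\Sigma)$ and $\gamma$ is at most $C\|\Sigma-I_d\|_2$.
\end{lemma}

Part (i) is Ball's theorem \cite{Ball}, in the form given in \cite{Be03}. The concavity in (ii) is Ehrhard's inequality \cite{Eh}. The gradient bound holds because half-spaces maximize $|\E Z\one_F(Z)|$ among sets $F$ of given Gaussian measure. Part (iii) is Bessel's inequality for Hermite polynomials, and (iv) follows from Pinsker's inequality.

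\begin{lemma}\label{shell}
{\rm(i)} For closed convex $A$ and $t>0$, $\gamma(A)-\gamma(A\ominus t\Lambda B)\leq C\ell t$.

{\rm(ii)} Let $b>0$, let $\psi:\R^d\to\R$ be concave, and let $\nabla\psi$ be a measurable choice of supergradient with $b|\Lambda\nabla\psi|\leq1$. Then, for $a\in[1/2,1]$ and $y\in\R^d$,
\[
\E\bigl[e^{-|\psi|}|\Lambda\nabla\psi|\bigr](aW+y)\leq C(\ell+\kappa/b).
\]
\end{lemma}

\begin{proof}
For (i) we follow \cite[Lemma 3.1]{Ling}. Let $B_l$ be the unit ball of the subspace spanned by the coordinates $j$ with $2^l\leq j<2^{l+1}$. Then $\Lambda B\subset\sum_l2^{-l/4}B_l$, and the sum has at most $C\ell$ terms. Apply Lemma \ref{known}(i) to the sections parallel to the $l$th subspace. It shows that eroding a closed convex set by $t2^{-l/4}B_l$ lowers its Gaussian measure by at most $4t$. Performing these erosions in turn proves (i).

For (ii), put $\underline\psi(x)=\min_{|z|\leq b}\psi(x+\Lambda z)$. By concavity, $\underline\psi\leq\psi-b|\Lambda\nabla\psi|$. Hence
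\[
e^{-1}e^{-|\psi|}\,b|\Lambda\nabla\psi|\leq\int_{\R}e^{-|u|}\bigl(\one\{\psi\geq u\}-\one\{\underline\psi\geq u\}\bigr)\,du .
\]
The sets $\{\psi\geq u\}$ and $\{\underline\psi\geq u\}=\{\psi\geq u\}\ominus b\Lambda B$ are convex. By (i), the probability that $aW+y$ lies in their difference is at most $2\kappa+C\ell b$.
\end{proof}

For a convex body $A$ and a matrix $\Xi\succ0$, the signed distance to $A$ with respect to $\Xi$ is
\begin{equation}\label{signed}
\zeta(x)=\max_{|\Xi\nu|=1}\Bigl\{\nu\cdot x-\max_{y\in A}\nu\cdot y\Bigr\}.
\end{equation}
This function is convex, $A=\{\zeta\leq0\}$, and $|\zeta(x+\Xi z)-\zeta(x)|\leq|z|$. Moreover, $\{\zeta\leq y\}=\{\zeta\leq y+t\}\ominus t\Xi B$ for $t>0$. Thus $y\mapsto\gamma(\zeta\leq y)$ is Lipschitz, with constant $4d^{1/4}$ if $\Xi=I_d$, and with constant $C\ell b$ if $\Xi=2b\Lambda$. Each set $\{|\zeta-w|\leq u\}$ is a difference of two convex sets. Integrating over $u$, we get, for $a\in[1/2,1]$, $w\in\R$ and $\tau>0$,
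\begin{equation}\label{strip}
\E e^{-|\zeta(aW)-w|/\tau}\leq2\kappa+\begin{cases}Cd^{1/4}\tau&\text{if }\Xi=I_d,\\ C\ell b\tau&\text{if }\Xi=2b\Lambda.\end{cases}
\end{equation}
Finally, let $\Xi=I_d$, $\Sigma\preceq\tau^2I_d$ and $v=P_\Sigma\one_A$. Since $\min\{v(x),1-v(x)\}\leq\PP(\tau|Z|\geq|\zeta(x)|)$ and $\E e^{|Z|/\sqrt d}\leq C$,
\begin{equation}\label{local}
\sqrt{v(1-v)}\leq C\exp\bigl\{-|\zeta|/(2\tau\sqrt d)\bigr\}.
\end{equation}

The next lemma constructs an envelope whose main part is a multiple of $-\nabla^2v$, with no absolute value.

\begin{lemma}\label{envelope}
Let $A$ be a convex body, $b>0$, $\sigma\geq r$, $\Sigma\succeq b^2\Lambda^2+2\sigma^2I_d$ and $v=P_\Sigma\one_A$. There are fields $R$ and $V$ of positive semidefinite matrices such that
\[
\|R\|_2\leq2\sigma^{-2}\sqrt{v(1-v)},\qquad\E\langle M,V(aW)\rangle\leq C\alpha\sigma^{-1}(\ell+\kappa/b)\quad(1/2\leq a\leq1),
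\]
and such that, for an absolute constant $C_1$, the fields
\[
C_1\sigma^{-1}R\qquad\text{and}\qquad C_1\sigma^{-1}\bigl\{K(2V-\nabla^2v)+e^{-K^2/8}R\bigr\},\quad1\leq K\leq\sigma/r,
\]
are $r$-envelopes of $v$.
\end{lemma}

\begin{proof}
Write $v=P_{\sigma^2}u$, where $u=P_{\Sigma-\sigma^2I_d}\one_A=\Phi(\psi)$. By Lemma \ref{known}(ii), $\psi$ is concave, $\sigma|\nabla\psi|\leq1$ and $b|\Lambda\nabla\psi|\leq1$. Therefore
\[
\nabla^2u=\phi(\psi)\bigl(\nabla^2\psi-\psi\,\nabla\psi\nabla\psi^t\bigr)\preceq V_0:=\phi(\psi)|\psi|\,\nabla\psi\nabla\psi^t,
\]
and so
\begin{equation}\label{pm}
\pm\nabla^2u\preceq2V_0-\nabla^2u .
\end{equation}
Set $V=P_{\sigma^2}V_0$ and $R=\{P_{\sigma^2}[(\nabla^2u)^2]\}^{1/2}$. By \eqref{Lambda}, $\langle M,V_0\rangle\leq C\alpha\sigma^{-1}e^{-|\psi|}|\Lambda\nabla\psi|$, and Lemma \ref{shell}(ii) gives the bound for $V$. By Lemma \ref{known}(iii) and Jensen's inequality,
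\[
\|R\|_2^2=P_{\sigma^2}\|\nabla^2u\|_2^2\leq2\sigma^{-4}v(1-v).
\]

Fix $x,\theta,c,c'$, and put $H=\nabla^2u(x+\sigma Z)$ and $\vartheta=\theta/\sigma$. Differentiate the identity $\nabla^2v(x+\theta)=\E[He^{\vartheta\cdot Z-|\vartheta|^2/2}]$ in $\theta$. Both matrices in the definition of an envelope then take the form $\sigma^{-1}\E[wH]$, where $w$ is $e^{\vartheta\cdot Z-|\vartheta|^2/2}$ multiplied by
\[
c\cdot(Z-\vartheta)\qquad\text{or}\qquad\frac r\sigma\bigl\{(c\cdot(Z-\vartheta))(c'\cdot(Z-\vartheta))-c\cdot c'\bigr\}.
\]
In either case $\E w^4\leq C$.

For any scalar $w'\in L^2$, the Cauchy--Schwarz inequality gives $(\E[w'H])^2\preceq\E[w'^2]\,R(x)^2$. Since the square root is operator monotone,
\begin{equation}\label{opCS}
\pm\E[w'H]\preceq(\E w'^2)^{1/2}R(x).
\end{equation}
The choice $w'=w$ gives the first envelope.

For the second, let $\Omega=\{|c\cdot Z|\leq K,\ |c'\cdot Z|\leq K,\ |\vartheta\cdot Z|\leq1\}$. As $|\vartheta|\leq r/\sigma\leq1/K$, we have $\PP(\Omega^c)\leq6e^{-K^2/2}$, and $|w|\leq CK$ on $\Omega$. By \eqref{pm},
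\[
\pm\E[w\one_\Omega H]\preceq CK(2V-\nabla^2v)(x).
\]
It remains to apply \eqref{opCS} to $w'=w\one_{\Omega^c}$, for which $(\E w'^2)^{1/2}\leq Ce^{-K^2/8}$.
\end{proof}

We can now estimate the error for smoothed indicators. For $b>0$, define
\[
\eta(b)=\sup_A\bigl|\E P_{4b^2\Lambda^2}\one_A(W)-\gamma(A)\bigr|,
\]
where $A$ runs over the convex bodies.

\begin{lemma}\label{smooth}
There is an absolute constant $C_2$ such that, if $C_2\ell^{3/2}\alpha\leq b\leq1/2$, then
\[
\eta(b)\leq C\varepsilon,\qquad\text{where}\quad\varepsilon=\|M\|_2+\ell b+\ell^{3/2}\alpha\kappa/b .
\]
\end{lemma}

\begin{proof}
Let $D=(3d)^q$, where $q$ is a large absolute constant. The constant $C_2\geq2$ is chosen after $q$. We write $x\lesssim y$ if $x\leq(3d)^Cy$ with $C$ independent of $q$ and $C_2$. Fix a convex body $A$, let $p=\gamma(A)$, and let $\zeta$ be the signed distance to $A$ with respect to $I_d$.

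\smallskip
\emph{Step 1: the interpolation.} For $s\in[0,1]$, put $a=\sqrt{1-s}$ and $\sigma=\sigma_s=\frac12(s+b^2d^{-1/2})^{1/2}$. Define the possibly empty intervals
\[
\mathcal I_1=\{s:Db\leq\sqrt s\leq p/D\},\qquad\mathcal I_2=\{s:D\max(b,p)\leq\sqrt s\leq1/D\},
\]
and let $\mathcal I_0=[0,1/2]\setminus(\mathcal I_1\cup\mathcal I_2)$. If $s\in\mathcal I_0$, then $\sqrt s$ lies in $[0,Db]$, $[p/D,Dp]$ or $[1/D,1]$. Hence
\begin{equation}\label{windows}
\int_{\mathcal I_0}\sigma^{-2}\,ds\leq C\ell .
\end{equation}
Let $K_s=\{24\log(1/\max(\sigma,1/D))\}^{1/2}$ on $\mathcal I_0$, and let $K_s=0$ elsewhere. On $\mathcal I_0$ we have $1\leq K_s\leq C\ell^{1/2}\leq\sigma/r$, because $\sigma/r\geq b/(2\alpha)$ and $C_2$ is large. Put
\[
k(s)=C_1\int_0^sK_t\sigma_t^{-1}\,dt,\qquad\Sigma_s=4b^2\Lambda^2+sI_d\pm k(s)M .
\]
We shall use both signs.

Since $ds=8\sigma\,d\sigma$, we have $k(1)\leq C$. Also $k(s)\leq C\sqrt{\ell s}$, so that
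\[
k(s)M\preceq\sqrt s\,b\Lambda\preceq\tfrac12(sI_d+b^2\Lambda^2)
\]
for large $C_2$. It follows that
\begin{equation}\label{Sigma}
b^2\Lambda^2+2\sigma^2I_d\preceq\Sigma_s\preceq(5b^2+2s)I_d,\qquad\|\Sigma_s-sI_d\|_{\op}\leq4b^2+b\sqrt s .
\end{equation}

Let $v_s=P_{\Sigma_s}\one_A$ and $g_s(x)=v_s(ax)$. Then $g_0=P_{4b^2\Lambda^2}\one_A$. The function $g_1$ is the constant $N(0,\Sigma_1)(A)$, and $|g_1-p|\leq C\varepsilon$ by Lemma \ref{known}(iv) and \eqref{Lambda}. The heat equation gives
\begin{equation}\label{flow}
g_1-\E g_0(W)=\int_0^1\frac{\E\G g_s(W)}{2(1-s)}\,ds\pm\frac12\int_0^1k'(s)Y_s\,ds,\qquad Y_s=\E\langle M,\nabla^2v_s(aW)\rangle .
\end{equation}
We shall prove that, for either choice of sign,
\begin{equation}\label{goal}
\Bigl|\int_0^1\frac{\E\G g_s(W)}{2(1-s)}\,ds\Bigr|\leq-\frac12\int_0^1k'(s)Y_s\,ds+C\varepsilon .
\end{equation}
With the plus sign, \eqref{flow} and \eqref{goal} give $g_1-\E g_0(W)\leq C\varepsilon$. With the minus sign, they give $g_1-\E g_0(W)\geq-C\varepsilon$. In each case the terms containing $Y_s$ cancel. Since $g_0$ does not depend on the sign, the lemma follows from \eqref{goal}.

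\smallskip
\emph{Step 2: the sets $(1/2,1)$ and $\mathcal I_0$.} If $\env$ is an $r$-envelope of $v_s$, then $a^2\env(a\,\cdot)$ is an $r$-envelope of $g_s$. For $s>1/2$, the first envelope in Lemma \ref{envelope} and \eqref{H} bound the absolute value of the integrand on the left of \eqref{goal} by $C\|M\|_2$. For $s\in\mathcal I_0$, the second envelope gives
\begin{align*}
\frac{|\E\G g_s(W)|}{2(1-s)}\leq{}&-\frac12k'(s)Y_s+C\ell^{1/2}\alpha\sigma^{-2}(\ell+\kappa/b)\\
&+C\|M\|_2\,\sigma^{-3}\max(\sigma,1/D)^3\,\E\sqrt{v_s(1-v_s)}(aW).
\end{align*}
If $\sigma\geq1/D$, the last term is at most $C\|M\|_2$. If $\sigma<1/D$, we use \eqref{strip}, \eqref{local} and \eqref{Sigma}, together with $b\lesssim\sigma$ and $\|M\|_2\lesssim\alpha$. The last term is then
\[
\lesssim\alpha D^{-3}\sigma^{-3}(\kappa+\sigma)\lesssim\alpha D^{-3}\sigma^{-2}(1+\kappa/b),
\]
and for large $q$ it is absorbed by the middle term. By \eqref{windows} and $\ell^{3/2}\alpha\leq b$, the contribution of $\mathcal I_0\cup(1/2,1)$ is at most the right side of \eqref{goal}.

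\smallskip
\emph{Step 3: the intervals $\mathcal I_1$ and $\mathcal I_2$.} Here $k'=0$. Let $\mathcal I=[s_1,s_2]$ be one of these intervals, and put $f=\frac12\int_{\mathcal I}a^{-2}g_s\,ds$. It remains to prove that
\begin{equation}\label{mid}
|\E\G f(W)|\leq C\alpha(\ell+\kappa/b).
\end{equation}
Let $\nu=\nu(x)$ be a measurable choice of maximizer in \eqref{signed}. It is a unit subgradient of $\zeta$ at $x$. Put
\[
H_x=\{y:\zeta(x)+\nu(x)\cdot(y-x)\leq0\}\supset A\quad\text{if }\mathcal I=\mathcal I_1,\qquad H_x=\emptyset\quad\text{if }\mathcal I=\mathcal I_2 .
\]
Holding $H_x$ fixed when differentiating, define
\[
T(x)=\frac12\int_{\mathcal I}(\nabla^3P_s\one_{H_x})(x)\,ds,\qquad\omega(x)=\sup_{|\theta|\leq r}\bigl\{|\nabla^3f(x+\theta)-T(x)|+r|\nabla^4f(x+\theta)|\bigr\}.
\]
For $\mathcal I_2$ we have $T=0$. For $\mathcal I_1$, the one-dimensional heat equation gives
\[
T=\bigl\{s_1^{-1/2}\phi(\zeta/\sqrt{s_1})-s_2^{-1/2}\phi(\zeta/\sqrt{s_2})\bigr\}\,\nu^{\otimes3}.
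\]
In both cases $\sum_{i=1}^2s_i^{-1/2}\phi(\zeta/\sqrt{s_i})\,\nu\nu^t+\omega I_d$ is an $r$-envelope of $f$. We have $\langle M,\nu\nu^t\rangle\leq\alpha|\Lambda\nu|$ and $\sqrt{s_i}\geq b$. Thus \eqref{H} and Lemma \ref{shell}(ii), applied with $\psi=-\zeta/\sqrt{s_i}$, yield
\[
|\E\G f(W)|\leq C\alpha(\ell+\kappa/b)+d\alpha\,\E\omega(W).
\]
Therefore \eqref{mid} holds for large $q$ once we show that
\begin{equation}\label{omega}
\E\omega(W)\lesssim D^{-1/3}(1+\kappa/b).
\end{equation}
We have $\omega\leq\int_{\mathcal I}(\omega_s+\widetilde\omega_s)\,ds$, where
\begin{align*}
\omega_s(x)&=\sup_{|\theta|\leq r}\bigl\{|a\nabla^3v_s(a(x+\theta))-\nabla^3P_s\one_A(x)|+r|\nabla^4v_s(a(x+\theta))|\bigr\},\\
\widetilde\omega_s(x)&=|\nabla^3P_s(\one_A-\one_{H_x})(x)| .
\end{align*}

Consider first $\omega_s$. For $s\in\mathcal I$, we have $r\leq b\leq\sqrt s$, and \eqref{Sigma} gives
\[
\tfrac12sI_d\preceq\Sigma_s\preceq7sI_d,\qquad\|\Sigma_s-sI_d\|_{\op}\leq5b\sqrt s .
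\]
By Lemma \ref{known}(iii), $\omega_s\leq Cs^{-3/2}$ everywhere. If $|x|\leq s^{-1/3}$, then $|a(x+\theta)-x|\leq s^{2/3}+b\leq2\sqrt s$. Interpolate linearly between the pairs $(a(x+\theta),\Sigma_s)$ and $(x,sI_d)$. By Lemma \ref{known}(iii) and \eqref{local}, the spatial derivatives of order $j\in\{3,4,5\}$ along this segment are at most $Cs^{-j/2}\chi_s(x)$, where $\chi_s=\exp\{-|\zeta|/(6\sqrt{ds})\}$. The change of point involves fourth derivatives, and the change of covariance involves fifth derivatives. Since also $1-a\leq s$, we obtain
\[
\omega_s(x)\lesssim(s^{2/3}+b)s^{-2}\chi_s(x)\qquad\text{for }|x|\leq s^{-1/3}.
\]
By \eqref{strip} and $\PP(|W|>s^{-1/3})\leq ds^{2/3}$,
\[
\E\omega_s(W)\lesssim(s^{2/3}+b)s^{-2}(\kappa+\sqrt s)+s^{-5/6}.
\]
The integral of this bound over $D^2b^2\leq s\leq D^{-2}$ is at most $CD^{-1/3}(1+\kappa/b)$.

Now consider $\widetilde\omega_s$, and put $s'=(1+1/d)s$. The standard Gaussian density multiplied by $(1+|z|)^3$ is at most $Cd^{3/2}$ times the $N(0,(1+1/d)I_d)$ density. Hence
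\[
\widetilde\omega_s\lesssim s^{-3/2}F_s,\qquad\text{where}\quad F_s(x)=P_{s'}|\one_A-\one_{H_x}|(x).
\]
For $\mathcal I_2$, the function $F_s=P_{s'}\one_A$ is an average of indicators of convex sets. By Lemma \ref{known}(iv), $\E F_s(W)\leq\kappa+p+C\sqrt d\,s$. Since $\sqrt{s_1}=D\max(b,p)$ and $\sqrt{s_2}=1/D$, it follows that
\begin{equation}\label{tilde}
\int_{\mathcal I}\E\widetilde\omega_s(W)\,ds\lesssim D^{-1}(1+\kappa/b).
\end{equation}

For $\mathcal I_1$, the function $F_s=\Phi(-\zeta/\sqrt{s'})-P_{s'}\one_A$ is a difference of two averages of indicators of convex sets. With $\Gamma(y)=\gamma(\zeta\leq y)$, we get
\[
\E F_s(W)\leq2\kappa+\int_\R\Gamma(\sqrt{s'}y)\phi(y)\,dy-p+C\sqrt d\,s .
\]
The function $\Gamma$ is log-concave by Pr\'ekopa's theorem \cite{Pr}, it is $4d^{1/4}$-Lipschitz, and $\Gamma(0)=p$. Hence $\Gamma(y)\leq pe^{\lambda y}$ for some $0\leq\lambda\leq4d^{1/4}/p$. As $\sqrt s\leq p/D$, we have $\lambda^2s'\leq1$, and the last integral is at most $pe^{\lambda^2s'/2}\leq p+C\sqrt d\,s/p$. Thus $\E F_s(W)\lesssim\kappa+s/p$. Since $\sqrt{s_1}=Db$ and $\sqrt{s_2}=p/D$, the bound \eqref{tilde} holds in this case too. This proves \eqref{omega}, and with it \eqref{mid} and \eqref{goal}.
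\end{proof}

Next we remove the smoothing. The direct argument enlarges $A$ by $b\sqrt d\,\Lambda B$, which would cost a factor $d^{1/2}$. The following lemma replaces this factor by a small power of $d$.

\begin{lemma}\label{desmooth}
For $b>0$ and every integer $J\geq1$,
\[
\kappa\leq CJ\bigl\{\eta(b)+J^{1/2}d^{1/(2J)}\ell b\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $\xi=d^{1/(2J)}$. We may assume that $\xi b\leq1$. Let $Q_t=P_{4t^2b^2\Lambda^2}$. The function $Q_\xi\one_F$ is an average of the functions $Q_1\one_{F+z}$ over Gaussian translations $z$. By Lemma \ref{known}(iv) and \eqref{Lambda}, every compact convex set $F$ therefore satisfies
\begin{equation}\label{Qt}
|\E Q_t\one_F(W)-\gamma(F)|\leq\eta(b)+C\xi\ell b,\qquad t\in\{1,\xi\}.
\end{equation}
Fix a convex body $A$, let $\zeta$ be its signed distance with respect to $2b\Lambda$, and put $A_w=\{\zeta\leq w\}$. Recall that $w\mapsto\gamma(A_w)$ is $C\ell b$-Lipschitz. Using a maximizer in \eqref{signed}, we have
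\begin{equation}\label{tail}
Q_t\one_{A_w}(x)\leq\Phi\bigl(-(\zeta(x)-w)/t\bigr)\leq e^{-(\zeta(x)-w)/t}\qquad\text{if }\zeta(x)\geq w .
\end{equation}
In particular, $Q_1\one_{A_{-3}}\leq\one_A+e^{-3}e^{-|\zeta|}$. By \eqref{strip} and \eqref{Qt},
\begin{equation}\label{lower}
\gamma(A)-\PP(W\in A)\leq\eta(b)+C\xi\ell b+\kappa/8 .
\end{equation}

For the opposite inequality, put $y=2\xi\log(32J)$ and $w_k=\xi^k$, and define
\[
h_k=Q_1\one_{A_{w_k+y}}-Q_\xi\one_{A_{w_k}}+\frac1{32J}\,e^{-|\zeta-w_k|/(2\xi)},\qquad1\leq k\leq J .
\]
By convexity,
\begin{equation}\label{conv}
\zeta(x+z)\leq(1-1/\xi)\zeta(x)+\zeta(x+\xi z)/\xi .
\end{equation}
We have $h_k\geq0$ everywhere. Indeed, this follows from \eqref{conv} where $\zeta\leq w_k+y$, and from \eqref{tail} where $\zeta>w_k+y$.

On $A$, \eqref{conv} also gives $Q_\xi\one_{A_{w_k}}\leq Q_1\one_{A_{w_{k-1}}}$, and hence
\[
h_k\geq Q_1\one_{A_{w_k+y}}-Q_1\one_{A_{w_{k-1}+y}} .
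\]
Since $w_J=\sqrt d$ and $y\geq3$, Gaussian concentration shows that, for $x\in A$,
\[
1-Q_1\one_{A_{w_J+y}}(x)\leq\PP\bigl(|Z|>\sqrt d+y+|\zeta(x)|\bigr)\leq e^{-3}e^{-|\zeta(x)|}.
\]
Summing over $k$, we conclude that, on all of $\R^d$,
\[
\one_A\leq Q_1\one_{A_{1+y}}+\sum_{k=1}^Jh_k+e^{-3}e^{-|\zeta|}.
\]
By \eqref{strip} and \eqref{Qt}, $\E h_k(W)\leq2\eta(b)+C\ell by+\kappa/(16J)$. Therefore
\[
\PP(W\in A)-\gamma(A)\leq CJ\{\eta(b)+\ell by\}+\kappa/4 .
\]
Combine this with \eqref{lower}, take the supremum over $A$, and use $y\leq C\xi J^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abstract}]
Take $b=C_3J\ell^{3/2}\alpha$ with $C_3\geq C_2$. If $b>1/2$, the assertion is trivial. Otherwise, Lemmas \ref{smooth} and \ref{desmooth} give
\[
\kappa\leq CJ\|M\|_2+CC_3(J\ell)^{5/2}d^{1/(2J)}\alpha+C\kappa/C_3,
\]
where $C$ does not depend on $C_3$. Choose $C_3\geq2C$.
\end{proof}

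We now return to the setting of Theorem \ref{main}. Put $\rho=n_2\beta$ and $\rho'=n_3\beta$, and let $\sum_{i,j}$ stand for $\sum_{i=1}^n\sum_{j\in N_i}$. Let $(X_i')_{i\leq n}$ be a copy of $(X_i)_{i\leq n}$, and let $U,U'$ be uniform on $[0,1]$. We take the two families, $U$ and $U'$ mutually independent. Define
\[
W_{ij}=W-X_{N_{ij}},\qquad W_{ijk}=W-X_{N_{ijk}},\qquad V_{ij}=X_{N_{ij}}-(1-U)X_{N_i},\qquad\Theta=\E W^{\otimes3}.
\]
Note that $|V_{ij}|\leq\rho$. For a smooth map $F:\R^d\to\R^d$ and $h\in\{1,2\}$, put
\[
\mathcal D(F)=\E[W\cdot F(W)-\dv F(W)],\qquad\Psi_h(t)=\sum_{i,j}\E\sup\bigl|X_i'\cdot\partial_{X_j'}\partial_{c_1}\cdots\partial_{c_h}F(W+\theta)\bigr|,
\]
where the supremum is over $|\theta|\leq t$ and $|c_1|,\dots,|c_h|\leq1$. The expansions in the next lemma are those of \cite{BKR} and \cite{Fa16}. We keep the directions of $X_i$ and $X_j$ in the remainders.

\begin{lemma}\label{stein}
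Under {\rm(D1)} and {\rm(D2)}, $|\mathcal D(F)|\leq2\rho\Psi_1(2\rho)$. If {\rm(D3)} also holds, then
\begin{equation}\label{exp3}
\Bigl|\mathcal D(F)-\frac12\sum_{l_1,l_2,l_3=1}^d\Theta_{l_1l_2l_3}\,\E\partial_{l_2}\partial_{l_3}F_{l_1}(W)\Bigr|\leq3\rho\rho'\Psi_2(2\rho'),
\end{equation}
and, for all $u,v\in\R^d$,
\begin{equation}\label{Theta}
\Theta[u,v,v]=2\sum_{i,j}\E(u\cdot X_i)(v\cdot X_j)(v\cdot V_{ij}).
\end{equation}
\end{lemma}

\begin{proof}
By (D1), $\E X_i\cdot F(W-X_{N_i})=0$ and $\sum_{i,j}\E X_iX_j^t=I_d$. Hence
\[
\mathcal D(F)=\sum_{i,j}\E\bigl[X_i\cdot\partial_{X_j}F(W_{ij}+V_{ij})-X_i'\cdot\partial_{X_j'}F(W)\bigr].
\]
By (D2), $(W_{ij},X_i,X_j)$ and $(W_{ij},X_i',X_j')$ have the same law. Expanding both terms about $W_{ij}$ thus gives
\begin{equation}\label{exp2}
\mathcal D(F)=\sum_{i,j}\E\bigl[X_i\cdot\partial_{X_j}\partial_{V_{ij}}F(W_{ij}+U'V_{ij})-X_i'\cdot\partial_{X_j'}\partial_{X_{N_{ij}}}F(W_{ij}+U'X_{N_{ij}})\bigr].
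\end{equation}
Bound each term by its supremum over shifts of $W_{ij}$ and over last directions, both of length at most $\rho$. The result is a function of $W_{ij}$ and the first two directions only, so $(X_i,X_j)$ may be replaced by $(X_i',X_j')$. Since $|W-W_{ij}|\leq\rho$, the first assertion follows.

Now assume (D3). In \eqref{exp2}, write $V_{ij}$ and $X_{N_{ij}}$ as sums over $k\in N_{ij}$, with coefficients in $[0,1]$. In the $k$th term, replace the argument of $F$ by $W_{ijk}$, which moves it by at most $\rho'$. The second term of \eqref{exp2} then has mean zero, because $X_k$ is centered and independent of $(W_{ijk},X_i',X_j')$. In the first term we may replace $(X_i,X_j,X_k)$ by $(X_i',X_j',X_k')$, and then move the argument from $W_{ijk}$ to $W$. By the argument of the previous paragraph, each of these three moves costs at most $\rho\rho'\Psi_2(2\rho')$ in total.

This proves \eqref{exp3} with $\frac12\Theta$ replaced by the tensor $\sum_{i,j}\E X_i\otimes X_j\otimes V_{ij}$. For $F(x)=u\,(v\cdot x)^2$ the remainder vanishes, and we obtain \eqref{Theta}. Only the symmetrization of the tensor in its last two indices enters \eqref{exp3}, so \eqref{exp3} follows.
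\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $Y$ is symmetric and $\pm Y\preceq\env$, then $2|u^tYv|\leq u^t\env u+v^t\env v$. Hence, for $F=\nabla f$ and any $r$-envelope $\env$ of $f$,
\begin{equation}\label{Psi}
\mathcal D(F)=-\E\G f(W),\qquad\max\{\Psi_1(r),\,r\Psi_2(r)\}\leq\E\langle S,\env(W)\rangle .
\end{equation}

\emph{Part} (a). Take $M=2\rho S$ and $\alpha=\|M\|_4$. Since $S\succeq I_d$, we have $r=\alpha d^{-1/4}\geq2\rho$. Lemma \ref{stein} and \eqref{Psi} give \eqref{H}, and Proposition \ref{abstract} gives \eqref{general}. For $J=3$, use $\|S\|_2\leq d^{1/2}\|S\|_{\op}$, $\|S\|_4\leq d^{1/4}\|S\|_{\op}$ and $\ell^{5/2}d^{5/12}\leq Cd^{1/2}$. For $J=\lceil\ell\rceil$, use $\|S\|_4\leq\|S\|_2$ and $d^{1/(2J)}\leq e^{1/2}$. These two choices give the two bounds in \eqref{two}.

\smallskip
\emph{Part} (b). If $n_3>d^{1/6}n_2$, then $\ell\leq6\log(3n_3/n_2)$, and the assertion follows from (a). Assume that $n_3\leq d^{1/6}n_2$, and put $\delta=\rho\|S\|_2$. By \eqref{Sbounds}, $\rho'\leq d^{-1/3}\delta$. We shall verify \eqref{H} for a matrix $M$ with $\|M\|_2\leq C\delta$ and with $\|M\|_4$ smaller than $\delta$ by a power of $d$.

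We first bound $\Theta$ by a positivity argument, in the spirit of Marcinkiewicz's theorem on cumulants. Let $|u|=1$ and $0<|t|\leq1/\rho'$, and take $F(x)=ue^{tu\cdot x}$ in \eqref{exp3}. Then $\Psi_2(2\rho')\leq e^2|t|^3\|S\|_{\op}\E e^{tu\cdot W}$. Since $\E W=0$,
\[
0\leq\frac{t\,\E(u\cdot W)e^{tu\cdot W}}{\E e^{tu\cdot W}}\leq t^2+\frac12\Theta[u,u,u]\,t^3+C\rho'\delta\,t^4 .
\]
Take $t=\pm d^{1/6}/\delta$. This gives $|\Theta[u,u,u]|\leq Cd^{-1/6}\delta$. By polarization, the matrix $\Theta[u]=\Theta[u,\cdot,\cdot]$ satisfies
\begin{equation}\label{inj}
\|\Theta[u]\|_{\op}\leq Cd^{-1/6}\delta,\qquad|u|=1 .
\end{equation}

For $0<\tau\leq1$, let $\Pi$ be the spectral projection of $S$ onto the eigenvalues larger than $\tau\|S\|_2$, and let $\Pi^\perp=I_d-\Pi$. The rank of $\Pi$ is at most $\tau^{-2}$. If $Y=\Pi^\perp Y\Pi^\perp$ is symmetric and $\|Y\|_2=1$, then \eqref{Theta} and the Cauchy--Schwarz inequality give
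\[
|\langle\Theta[u],Y\rangle|\leq2\rho\sum_{i,j}\E|u\cdot X_i|\,|YX_j|\leq4\rho\,(u^tSu)^{1/2}\{\tr(YSY)\}^{1/2}\leq4\tau^{1/2}\delta .
\]
Together with \eqref{inj}, this yields
\[
\|\Theta[u]\|_2\leq2\|\Theta[u]\Pi\|_2+\|\Pi^\perp\Theta[u]\Pi^\perp\|_2\leq C(\tau^{-1}d^{-1/6}+\tau^{1/2})\delta .
\]
The choice $\tau=d^{-1/9}$ gives
\begin{equation}\label{slice}
\|\Theta[u]\|_2\leq Cd^{-1/18}\delta,\qquad|u|=1 .
\end{equation}

From now on, let $\Pi$ correspond to $\tau=d^{-1/45}$, and let $(u_l)$ be an orthonormal basis of its range. Let $\Theta^\perp$ be the tensor $\Theta$ with all three arguments projected by $\Pi^\perp$. Insert $I_d=\Pi+\Pi^\perp$ in one argument after another. As $\Theta$ and $\nabla^3f$ are symmetric, we find that
\[
\langle\Theta,\nabla^3f\rangle=\langle\Theta^\perp,\nabla^3f\rangle+\sum_l\langle\Theta_l,\partial_{u_l}\nabla^2f\rangle,
\]
where $\Theta_l$ is the symmetric part of $\Theta[u_l]+\Pi^\perp\Theta[u_l]+\Pi^\perp\Theta[u_l]\Pi^\perp$. Let $\env$ be an $r$-envelope of $f$. By \eqref{Theta} and the inequality preceding \eqref{Psi},
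\[
|\langle\Theta^\perp,\nabla^3f\rangle|\leq2\rho\langle\Pi^\perp S\Pi^\perp,\env\rangle .
\]
Diagonalizing $\Theta_l$ gives $|\langle\Theta_l,\partial_{u_l}\nabla^2f\rangle|\leq\langle(\Theta_l^2)^{1/2},\env\rangle$. Thus, provided that $r\geq2\rho'$, \eqref{exp3} and \eqref{Psi} show that \eqref{H} holds with
\[
M=\rho\,\Pi^\perp S\Pi^\perp+\frac12\sum_l(\Theta_l^2)^{1/2}+\frac{3\rho\rho'}r\,S .
\]

Choose $\alpha=C_4d^{-1/90}\delta$ and $r=\alpha d^{-1/4}$, where $C_4\geq2$. Then
\[
\rho'/r\leq d^{-1/12+1/90}/C_4\leq d^{-1/90}/2,
\]
so that $r\geq2\rho'$. The first term of $M$ has Hilbert--Schmidt norm at most $\delta$ and Schatten $4$-norm at most $\tau^{1/2}\delta=d^{-1/90}\delta$. By \eqref{slice}, the second term has Hilbert--Schmidt norm at most $C\tau^{-2}d^{-1/18}\delta=Cd^{-1/90}\delta$. The third term has Hilbert--Schmidt norm at most $2d^{-1/90}\delta$. Hence $\|M\|_2\leq C\delta$, and $\|M\|_4\leq\alpha$ if $C_4$ is large enough. Proposition \ref{abstract} with $J=46$ now gives
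\[
\kappa\leq C\delta\bigl(1+\ell^{5/2}d^{1/92-1/90}\bigr)\leq C\delta,
\]
which is \eqref{three}.
\end{proof}

\end{document}
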